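\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cN}{\mathcal N}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Equivalences along CR orbits of constant dimension]{Equivalences of real submanifolds with CR orbits of constant dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H02, 32V40, 32V35, 13B40}

\begin{abstract}
Let $M\subset\bC^N$ be a real-analytic CR submanifold whose CR orbits have constant dimension. We show that formal equivalences, and equivalences of sufficiently high finite order, between a germ of $M$ and any other real-analytic germ can be approximated by biholomorphic equivalences, except possibly along a set of orbits of codimension two in the local orbit space. No nondegeneracy is assumed. There are no exceptional points if the orbits have codimension at most one, or are holomorphically nondegenerate, or if $N\le4$. An example in $\bC^5$ shows that exceptional orbits do occur in codimension two.
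\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M,M'\subset\bC^N$ be real-analytic submanifolds of equal dimension, and let $p\in M$, $p'\in M'$. Choose a real-analytic parametrization $Z(x)$ of $M$ with $Z(0)=p$ and a defining function $\rho'$ of $M'$ near $p'$. An invertible formal map $H\colon(\bC^N,p)\to(\bC^N,p')$ is a {\em $k$-equivalence} between $(M,p)$ and $(M',p')$ if
$$\rho'\big(H(Z(x)),\overline{H(Z(x))}\big)=O(|x|^k).$$
It is a {\em formal equivalence} if this holds for all $k$, and a {\em biholomorphic equivalence} if it is also convergent. We say that $M$ has the {\em approximation property} at $p$ if, for every $(M',p')$ and every integer $\kappa>1$, there is an integer $k>1$ such that each $k$-equivalence $H$ between $(M,p)$ and $(M',p')$ satisfies $H(Z)=\widehat H(Z)+O(|Z-p|^\kappa)$ for some biholomorphic equivalence $\widehat H$ between these germs.

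For connected $M$, Baouendi, Rothschild and Zaitsev \cite{BRZ} proved the approximation property outside the union of three proper real-analytic subvarieties of $M$:
\begin{itemize}
\item $V_1$, the set where $M$ is not CR;
\item $V_2$, the set where the degeneracy of $M$ (recalled in \S\ref{sW}) exceeds its minimum;
\item $V_3$, the set where the codimension in $M$ of the local CR orbit exceeds its minimum.
\end{itemize}
We denote the last minimum by $c$. The approximation property is known to fail at some points of $V_1$ and of $V_3$ (see below). Our main result determines to what extent $V_2$ is needed. Recall that a germ of a CR submanifold is {\em holomorphically nondegenerate} if every holomorphic vector field tangent to it vanishes on it.

\begin{Thm}\label{main}
Let $M\subset\bC^N$ be a connected real-analytic submanifold. There is a subset $W\subset V_2\setminus(V_1\cup V_3)$ such that $M$ has the approximation property at every point of $M\setminus(V_1\cup V_3\cup W)$, and such that the following hold.
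\begin{enumerate}
\item[(i)] Every point of $M\setminus(V_1\cup V_3)$ has a neighborhood $\Omega$ in $M$ with a real-analytic submersion $\pi\colon\Omega\to\bR^c$, whose fibers are the local CR orbits, such that $\pi(W\cap\Omega)$ lies in a countable union of real-analytic submanifolds of dimension at most $c-2$.
\item[(ii)] No point whose local CR orbit is holomorphically nondegenerate belongs to $W$.
\end{enumerate}
\end{Thm}

The set $W$ is defined explicitly in \S\ref{sW}. We note two consequences.

\begin{Cor}\label{low}
Suppose that $c\le1$, or that $M\setminus V_1$ has CR dimension at most one, or that $N\le4$. Then $W$ is empty, so that $M$ has the approximation property at every point of $M\setminus(V_1\cup V_3)$.
\end{Cor}

\begin{Cor}\label{equiv}
If $p\in M\setminus(V_1\cup V_3\cup W)$, the following conditions on a germ $(M',p')$ of a real-analytic submanifold of $\bC^N$ are equivalent:
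\begin{enumerate}
\item[(i)] it is $k$-equivalent to $(M,p)$ for every $k>1$;
\item[(ii)] it is formally equivalent to $(M,p)$;
\item[(iii)] it is CR and $C^\infty$ CR equivalent to $(M,p)$;
\item[(iv)] it is biholomorphically equivalent to $(M,p)$.
\end{enumerate}
\end{Cor}

The next theorem shows that the number $c-2$ in Theorem \ref{main}, and each of the three bounds in Corollary \ref{low}, is optimal.

\begin{Thm}\label{example}
For $c\ge2$, let $M\subset\bC^{3+c}$ be the set of $(z,\xi,w,u)\in\bC^3\times\bR^c$ with
$$\im w=|e^z|^2+\im\big((u_2-zu_1)\,\xi\,\overline{e^z}\big).$$
Then $M$ is generic, and its CR orbits are the fibers of $u$, so that $V_1=V_3=\emptyset$. The approximation property fails exactly at the points where $u_1=u_2=0$. At each such point $p$, there is a germ of a real-analytic submanifold which is formally, but not biholomorphically, equivalent to $(M,p)$.
\end{Thm}

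The comparison of formal and biholomorphic equivalence goes back to Chern and Moser \cite{CM}, who treated Levi nondegenerate hypersurfaces. Moser and Webster \cite{MW} showed that the two notions can differ at points of $V_1$. After \cite{BRZ}, Baouendi, Mir and Rothschild \cite{BMR} proved that formal equivalences can be approximated at every point of finite type, whether degenerate or not; see also Suny\'e \cite{Su}. This is the case $c=0$. The question whether the exceptional set of \cite{BRZ} can be reduced to $V_1$ is discussed in \cite{Ro}. Kossovskiy and Shafikov \cite{KS} answered it negatively with hypersurfaces for which the reference point lies in $V_3$. Zaitsev \cite{Za} showed that conditions (i) and (ii) of Corollary \ref{equiv} are equivalent at all points.

For orbits of constant positive codimension, the results known to us at points of $V_2$ need algebraicity. Lamel and Mir \cite{LM1} approximate biholomorphic equivalences of real-algebraic submanifolds by algebraic ones. Mir \cite{Mi2} approximates formal maps when $c\le1$ and the target is partially algebraic. We refer to \cite{Mi1,LM2} for surveys. Theorem \ref{main} contains the approximation theorems for equivalences of \cite{BRZ} and \cite{BMR}. To our knowledge it is new for every $c\ge1$, and Theorem \ref{example} gives the first formally but not biholomorphically equivalent CR submanifolds with orbits of constant dimension.

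The proof regards $M$ as a family of orbits with parameter $u$. We replace a given formal equivalence by one which is a convergent function of the remaining variables and of finitely many formal series in $u$. Artin's theorem is then applied to these series, as in \cite{BRZ}. The jet parametrization used there is not available at points of $V_2$. For one parameter we adapt instead the propagation of the reflection ideal along Segre sets from \cite{BMR} to a ring of Denef and Lipshitz \cite{DL}. For several parameters the approximation theorem for that ring is no longer at our disposal. We use the one-parameter case on lines to get a common domain of convergence for all Taylor coefficients in $u$. This allows us to work along generic Segre chains, and to return to the given point by a Cauchy integral.

The paper is arranged as follows. In \S\ref{sW} we construct $W$ and estimate its size. In \S\ref{sred} Theorem \ref{main} is reduced to a statement on formal equivalences of generic submanifolds. The results on power series needed for that statement are in \S\S\ref{srings}--\ref{slift}, and its proof occupies \S\S\ref{sbasic}--\ref{send}. Theorem \ref{example} is proved in \S\ref{sex}.

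\section{Construction of the set $W$}\label{sW}

A bar over a power series denotes conjugation of its coefficients. A germ of a real-analytic CR submanifold is generic in its intrinsic complexification, and passing to the latter changes neither its degeneracy nor its orbits (see \cite[\S\S3--4]{BRZ}). In this section we work near a point of $M\setminus(V_1\cup V_3)$, and we regard $M$ as generic in this way.

\subsection{Adapted coordinates}
By \cite[Proposition 3.4]{BRZ} there are holomorphic coordinates $(Z,u)=(z,w,u)\in\bC^n\times\bC^d\times\bC^c$, centered at the given point, in which
\begin{equation}\label{adapted}
M=\{(Z,u):u\in\bR^c,\ w=Q(z,\bar Z,u)\}.
\end{equation}
Here $Q$ is holomorphic, $Q(0)=0$,
\begin{equation}\label{reality}
Q\big(z,\chi,\bar Q(\chi,z,w,u),u\big)=w,
\end{equation}
and the fibers $M_u\subset\bC^\nu$, $\nu:=n+d$, are generic and of finite type. The fibers are the local CR orbits. We call any such coordinates {\em adapted}. We do not require them to be normal, so they remain adapted after translation to a nearby point of $M$. We write $\zeta=(\chi,\tau)$ for the complexification of $\bar Z$.

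\subsection{Segre invariants}
A holomorphic germ $\Theta(Z,u)$ at $0$, with values in some $\bC^m$, will be called a {\em Segre invariant} if there is an integer $L\ge0$ such that, with
$$\Phi(\chi,Z,u):=\big(\partial_\chi^\beta\bar Q(\chi,Z,u)\big)_{|\beta|\le L},$$
the components of
\begin{equation}\label{ideal}
\Theta(Z,u)-\Theta(Z^*,u)\qquad\text{and of}\qquad\Phi(\chi,Z,u)-\Phi(\chi,Z^*,u)
\end{equation}
generate the same ideal in $\bC\{\chi,Z,Z^*,u\}$. This property persists at nearby points.

\begin{Lem}
Segre invariants exist.
\end{Lem}

\begin{proof}
Put $D_\beta:=\partial_\chi^\beta\big(\bar Q(\chi,Z,u)-\bar Q(\chi,Z^*,u)\big)$. Let $I$ and $I_0$ be the ideals generated by the components of all $D_\beta$ and of all $D_\beta|_{\chi=0}$ respectively. Taylor's formula, centered at $0$ and at $\chi$, gives $I\subset I_0+(\chi)^k$ and $I_0\subset I+(\chi)^k$ for every $k$. So $I=I_0$ by Krull's intersection theorem. Choose $L$ so that the generators with $|\beta|\le L$ suffice for both ideals, and put $\Theta:=\Phi|_{\chi=0}$.
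\end{proof}

Differentiating the linear relations between the two vectors in \eqref{ideal} along $Z=Z^*$, we see that the rows of $\Theta_Z$ and those of $\Phi_Z$ generate the same module near $0$. In particular these two matrices have the same ideals of $j\times j$ minors. The module contains the rows of $\partial_\chi^\beta\bar Q_Z$ for all $\beta$. The {\em degeneracy} of $M$ at $(Z,u)\in M$, in the sense of \cite{BRZ}, is the codimension in $\bC^\nu$ of the span of the latter rows at $\chi=\bar Z$. It therefore equals $\nu-\operatorname{rank}\Theta_Z(Z,u)$.

\subsection{Admissible points}
Put $\cC:=\bC\{Z,u\}^m/\Theta_Z\,\bC\{Z,u\}^\nu$.

\begin{Def}\label{adm}
If $c\le1$, every point of $M\setminus(V_1\cup V_3)$ is {\em admissible}. If $c\ge2$, such a point is admissible if there are adapted coordinates centered at it, a Segre invariant $\Theta$, and holomorphic (not necessarily real) coordinates $(s,v)\in\bC\times\bC^{c-1}$ centered at $0$ in the $u$-space, with the following properties.
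\begin{enumerate}
\item[(A1)] For every $k\ge1$, the module $\cC/s^k\cC$ is flat over $\bC\{v\}$.
\item[(A2)] For each $j\ge1$ not exceeding the generic rank of $\Theta_Z$, there is $e_j\ge0$ such that $s^{e_j}$ divides all $j\times j$ minors of $\Theta_Z$, and one of the quotients, $\delta_j$, satisfies $\delta_j(Z,0)\not\equiv0$.
\end{enumerate}
We define $W$ to be the set of points of $M\setminus(V_1\cup V_3)$ which are not admissible.
\end{Def}

\begin{Pro}\label{size}
The set $W$ is contained in $V_2$ and satisfies {\rm(i)} and {\rm(ii)} of Theorem {\rm\ref{main}}.
\end{Pro}

\begin{proof}
We may assume $c\ge2$. Both (A1) and (A2) hold, for any choice of $(s,v)$, under the following condition:
\begin{enumerate}
\item[(A0)] $\cC$ is flat over $\bC\{u\}$, and $\Theta_Z(Z,0)$ has the same generic rank as $\Theta_Z(Z,u)$.
\end{enumerate}
If $0\notin V_2$, the rank of $\Theta_Z$ is constant on $M$ near $0$. Since $M$ is generic, it is constant in a full neighborhood of $0$. Then $\cC$ is free and (A0) holds. So $W\subset V_2$.

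A holomorphic vector field in the kernel of $\Theta_Z(Z,0)$ annihilates $\bar Q(\chi,Z,0)$, and so is tangent to $M_0$. If $M_0$ is holomorphically nondegenerate, $\Theta_Z$ is therefore injective modulo $(u)$. Its cokernel is then flat by \cite[Theorem 22.5]{Ma2}, and (A0) holds again. This proves (ii).

For (i) we use Frisch's theorem \cite{Fr}: given a coherent sheaf on a second countable complex space $X$ and a holomorphic map from $X$ to a manifold $Y$, the set where the sheaf is not flat over $Y$ is analytic, and its image in $Y$ is meager. Decomposing this set into manifolds on which the map has constant rank, we see that the image lies in a countable union of locally closed complex submanifolds of positive codimension. Call a set with this last property {\em thin}.

Take a small polydisc $U\times P$ about $0$ on which the ideals in \eqref{ideal} agree, and regard $\cC$ as a coherent sheaf there. The set of $u$ for which $\Theta_Z(\cdot,u)$ has smaller generic rank than $\Theta_Z$ is a proper analytic subset of $P$. So (A0) holds at all points of $U\times\{u\}$ for $u$ outside a thin set. Cover that set by countably many hypersurfaces $D_i$, each of the form $\{s=0\}$ in a polydisc $P_i$ with coordinates $(s,v)$.

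Fix $i$, and apply Frisch's theorem to each sheaf $\cC/s^k\cC$ on $U\times P_i$ and the map $v$. It shows that (A1) holds over all points of $D_i$ outside a thin subset of $D_i$. Next, let $s^{e_j}$ be the highest power dividing all $j\times j$ minors on $U\times P_i$. Some quotient $\delta_j$ does not vanish identically on $U\times D_i$, and the set of $u\in D_i$ with $\delta_j(\cdot,u)\equiv0$ is a proper analytic subset. So (A2) also holds outside a thin subset of $D_i$.

Thus near $0$ the image of $W$ under $\pi:=u$ lies in a countable union of complex submanifolds of dimension at most $c-2$. Each of them meets $\bR^c$ in a locally closed real-analytic set of dimension at most $c-2$. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{low}}, assuming Theorem {\rm\ref{main}}]
We may assume $c\ge2$, so that $n\le1$ or $n+d\le2$. If $d=0$, then $M$ is locally $\bC^n\times\bR^c$ and the point is not in $V_2$. If $d\ge1$, finite type forces $n=1$, and the Levi form of $M_0$ does not vanish identically. Then $M_0$ is Levi nondegenerate on a dense set, hence holomorphically nondegenerate, and (ii) applies.
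\end{proof}

\section{Reduction of Theorem \ref{main} to formal equivalences of generic submanifolds}\label{sred}

The following statement will be proved in \S\S\ref{srings}--\ref{send}.

\begin{Thm}\label{tech}
Let $(M,0)$ and $(M',0)$ be generic and given in adapted coordinates with the same $n,d,c$. Assume that $0$ is an admissible point of $M$. Then, for every $\kappa>1$, each formal equivalence between these germs agrees with a biholomorphic equivalence modulo terms of order $\kappa$.
\end{Thm}

The passage from finite order to formal equivalences needs no hypothesis on the germs. The next lemma is essentially due to Zaitsev \cite{Za}. We include a proof because we need to prescribe the jet.

\begin{Lem}\label{finite}
For any real-analytic germs $(M,0)$, $(M',0)$ and any $\kappa>1$, there is $k\ge\kappa$ such that each $k$-equivalence between them agrees with a formal equivalence modulo terms of order $\kappa$.
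\end{Lem}

\begin{proof}
Let $E_k$ be the set of $k$-equivalences taken modulo terms of order $k$, and let $G_k$ be the corresponding set for $M'=M$. We may assume that no $E_k$ is empty. By \cite[Lemma 4.2]{BRZ}, $k$-equivalences can be composed and inverted. So $G_k$ is a real algebraic group and $E_k$ is a coset of it.

For $k\ge j$, let $E_{j,k}\subset E_j$ and $G_{j,k}\subset G_j$ be the images under truncation. For fixed $j$, the $G_{j,k}$ form a decreasing sequence of Lie groups with finitely many components, so the sequence is eventually constant. The same then holds for the nested cosets $E_{j,k}$. Denote their limit by $E_{j,\infty}$. Taking $k$ large for both $j$ and $j+1$ shows that $E_{j+1,\infty}\to E_{j,\infty}$ is onto. Hence every element of $E_{\kappa,\infty}$ lifts to a formal equivalence. Choose $k$ with $E_{\kappa,k}=E_{\kappa,\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}, assuming Theorem {\rm\ref{tech}}]
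By Proposition \ref{size} and Lemma \ref{finite}, it suffices to approximate a formal equivalence $H\colon(M,0)\to(M',0)$ when $0$ is admissible. By \cite[Proposition 4.1]{BRZ}, $M'$ is CR at $0$, its intrinsic complexification has the same dimension as that of $M$, and its orbits have constant codimension $c$ near $0$. So we may write $M=M_1\times\{0\}$ and $M'=M_1'\times\{0\}$ in $\bC^{N_1}\times\bC^{N_2}$, with $M_1$ and $M_1'$ as in Theorem \ref{tech}.

By \cite[Lemma 4.4]{BRZ}, $H(Z^1,0)=(H_1(Z^1),0)$, where $H_1$ is a formal equivalence between $M_1$ and $M_1'$. Let $\widehat H_1$ be given by Theorem \ref{tech}, and let $T$ be the Taylor polynomial of $H$ of degree $\kappa$. Then
$$\widehat H(Z^1,Z^2):=(\widehat H_1(Z^1),0)+T(Z^1,Z^2)-T(Z^1,0)$$
is the required biholomorphic equivalence.
\end{proof}

Corollary \ref{equiv} follows, since the Taylor series of a smooth CR equivalence induces a formal equivalence \cite[Proposition 1.7.14]{BER}.

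\section{Rings of tame power series}\label{srings}

We write $\fm$ for the maximal ideal of the power series ring under consideration. We shall use Artin's theorem \cite{Ar}: over $\bR$ or $\bC$, a formal solution $\hat y(x)$, $\hat y(0)=0$, of a system of convergent equations $F(x,y)=0$ is congruent modulo any given $\fm^\kappa$ to a convergent solution. The system may be infinite, since the ring of convergent series is Noetherian.

\begin{Def}
A series $f\in\bC[[x,u]]$ is {\em tame} if
$$f(x,u)=F(x,\lambda(u)),$$
where $F$ is convergent and $\lambda$ is a finite tuple of formal series without constant term. It is {\em uniform} if $f\in\cO(U)[[u]]$ for some polydisc $U$ about $0$, that is, if its coefficients with respect to $u$ converge on a common neighborhood. A series $f\in\cO(U)[[u]]$ is {\em tame at} $x_0\in U$ if $f(x_0+x,u)$ is tame.
\end{Def}

Throughout, $x$ stands for all variables other than the parameters $u$. Neither notion depends on the coordinates in the $u$-space. Convergent series and elements of $\bC[[u]]$ are tame, and tame series are uniform.

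Tame series form a local ring, stable under conjugation, under all partial derivatives, and under substitution for $x$ of tame series without constant term. The implicit function theorem and the Weierstrass division theorem in the variables $x$ hold for tame series: one applies them to $F$, with $\lambda$ as parameters. Uniform maps $h(x,u)$ with $h(0)=0$ can also be composed in $x$. If $h_x(0)$ is invertible, the inverse is uniform, as one sees by computing it order by order in $u$.

\begin{Lem}\label{divide}
If a tame series $f$ is divisible in $\bC[[x,u]]$ by a nonzero $a\in\bC[[u]]$, then $f/a$ is tame.
\end{Lem}

\begin{proof}
Write $F=\sum F_\alpha(\lambda)x^\alpha$. By Krull's theorem $F$ lies in the ideal of $\bC\{x,\lambda\}$ generated by the $F_\alpha$. So $F$ is a finite sum $\sum F_\alpha G_\alpha$ with $G_\alpha$ convergent. Each $F_\alpha(\lambda(u))/a(u)$ lies in $\bC[[u]]$, and the lemma follows.
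\end{proof}

\begin{Lem}\label{remove}
Let $U$ be a polydisc and $0\ne\Delta\in\cO(U)$. If $f\in\cO(U)[[u]]$ is tame at every point where $\Delta\ne0$, then it is tame at every point of $U$.
\end{Lem}

\begin{proof}
Given a point of $U$, choose affine coordinates $(x_1,x')$ centered at it and a small $\epsilon>0$ such that $\Delta(x_1,0)\ne0$ for $|x_1|=\epsilon$. Divide this circle into finitely many arcs $\gamma_i$ such that $f=F_i(x,\lambda^i(u))$ near $\gamma_i\times\{0\}$, with $F_i$ holomorphic near $\gamma_i\times\{(0,0)\}$. Cauchy's formula, applied to each coefficient of $f$, gives for $x$ near $0$
$$f(x,u)=\sum_i\frac1{2\pi\sqrt{-1}}\int_{\gamma_i}\frac{F_i(t,x',\lambda^i)}{t-x_1}\,dt\ \Big|_{\lambda^i=\lambda^i(u)}.$$
Each integral is holomorphic in $(x,\lambda^i)$ near $0$.
\end{proof}

We need two ways of replacing formal solutions by tame ones. The first is a form of a theorem of Denef and Lipshitz \cite{DL}. We indicate how it follows from general results.

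\begin{Pro}\label{DL}
Suppose that $u$ has at most one component. Let $F(x,y,u)$ be a finite tuple of tame series, and let $\hat y(x,u)$ be a formal solution of $F=0$ with $\hat y(0)=0$. Then for every $\kappa\ge2$ there is a tame solution $y\equiv\hat y\bmod\fm^\kappa$.
\end{Pro}

\begin{proof}
Without parameters this is Artin's theorem, so let $u$ be one variable. Let $\cT$ be the ring of tame series in any number of variables $x$. We first show that $\cT$ is Noetherian, by induction on that number, starting from $\bC[[u]]$. By Lemma \ref{divide}, a nonzero ideal has the form $u^eI$, where the ideal $I$ contains some $f$ with $f(x,0)\not\equiv0$. After a linear change of $x$, Weierstrass division shows that $\cT/(f)$ is finite over the ring with one variable less. So $I$ is finitely generated.

The maximal ideal of $\cT$ is generated by $x$ and $u$, and its completion is $\bC[[x,u]]$. So $\cT$ is regular. It is Henselian by the implicit function theorem. Since it has residue field $\bC$ and is stable under the partial derivatives, it is excellent \cite[Theorem 102]{Ma1}. By Rotthaus' theorem \cite{Rt}, over an excellent Henselian local ring containing $\mathbb Q$, solutions of polynomial equations in the completion can be approximated to any order by solutions in the ring.

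Apply this to the ring of tame series in $(x,y,u)$. With $\hat g:=y-\hat y(x,u)$ we have $F=\hat A\hat g$ for a formal matrix $\hat A$. Hence $F=Ag$ with $A$ and $g$ tame and $g\equiv\hat g\bmod\fm^\kappa$. Now solve $g=0$ for $y$ by the implicit function theorem.
\end{proof}

The second allows any number of parameters, but only special equations. Let $s$ be one of the coordinates in the $u$-space.

\begin{Lem}\label{neron}
Let $F(a,y,u)$ be a holomorphic germ at $(a_0,y_0,0)$. Assume that, for every $j$, the ideal of $j\times j$ minors of $F_y$ is either zero or generated by a nonnegative power of $s$. Let $a(t,\sigma,u)$ be tame and $\hat y(t,\sigma,u)$ formal, with constant terms $a_0$ and $y_0$. Let $k\ge2$, and suppose that $F(a,\hat y,u)$ is congruent modulo $(\sigma)^k$ to a tame series. Then there is a tame $y\equiv\hat y\bmod\fm^2$ with $F(a,y,u)\equiv F(a,\hat y,u)\bmod(\sigma)^k$.
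\end{Lem}

\begin{proof}
A series is tame modulo $(\sigma)^k$ exactly when its part of degree less than $k$ in $\sigma$ is tame. We use induction on the number of variables $y$. If $F_y\equiv0$, take for $y$ the Taylor polynomial of $\hat y$ of degree one.

Otherwise the entries of $F_y$ generate an ideal $(s^e)$, and
$$F(a,y,u)=F(a,y_0,u)+s^eF^1(a,y,u)$$
with $F^1$ holomorphic. By Lemma \ref{divide}, $F^1$ also satisfies the hypotheses, and it suffices to treat $F^1$. Some entry of $F^1_y$ is a unit. After reordering the components and making a holomorphic change of $y$ depending on $(a,u)$, we have $F^1=(y_1,F^2(a,y_1,y',u))$.

Then $\hat y_1$ is tame modulo $(\sigma)^k$. Let $y_1$ be its part of degree less than $k$ in $\sigma$. The $j\times j$ minors of $F^2_{y'}$ generate the same ideal as the minors of $F^1_y$ of size $j+1$. So the induction hypothesis applies to $F^2$, with $(a,y_1)$ in place of $a$, and gives $y'$.
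\end{proof}

\section{Recovering a map from its Segre invariant}\label{slift}

The aim of this section is the following result. We write $x$ for $Z$ and use the coordinates $u=(s,v)$. Compositions and inverses are taken in $x$, with $u$ fixed.

\begin{Thm}\label{lift}
Let $\Theta(x,u)$ be a holomorphic germ satisfying {\rm(A1)}. Let $h(x,u)$ be formal, with $h(0)=0$ and $h_x(0)$ invertible. If $r:=\Theta\circ h$ is tame (resp.\ uniform), then for every $\kappa\ge2$ there is a tame (resp.\ uniform) $\tilde h\equiv h\bmod\fm^\kappa$ with $\Theta\circ\tilde h=r$.
\end{Thm}

Put $\cO:=\bC\{x,u\}$ and $\hO:=\bC[[x,u]]$. We begin with an implicit function theorem for unobstructed equations. The method is the Banach space technique of Hauser and M\"uller \cite{HM}.

\begin{Lem}\label{ift}
Let $F(x,u,\xi)$, $\xi\in\bC^q$, be convergent with values in $\bC^m$, with $F(x,u,0)=0$. Put $G_0:=F_\xi(x,0,0)$. Let $b\in(u)^\kappa\hO^m$, $\kappa\ge1$, be tame (resp.\ uniform). Assume that, for all $j\ge1$ and all $\xi\in(u)\hO^q$,
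\begin{equation}\label{unob}
F(x,u,\xi)-b\in(u)^j\hO^m\ \Longrightarrow\ F(x,u,\xi)-b\in G_0\hO^q+(u)^{j+1}\hO^m.
\end{equation}
Then $F(x,u,\xi)=b$ has a tame (resp.\ uniform) solution $\xi\in(u)^\kappa\hO^q$.
\end{Lem}

\begin{proof}
For a polyradius $\rho$, let $B_\rho$ be the Banach algebra of series $\sum a_\alpha x^\alpha$ with $\sum|a_\alpha|\rho^\alpha<\infty$. Grauert--Hironaka division by a standard basis of the image of $G_0$ (see \cite{HM}) gives a $\bC$-linear map $T\colon\bC[[x]]^m\to\bC[[x]]^q$ with $G_0TG_0=G_0$, which maps $B_\rho^m$ boundedly to $B_\rho^q$ for suitable arbitrarily small $\rho$. Fix such a small $\rho$, and consider the equation
$$\xi=T\big(G_0\xi-F(x,u,\xi)+\beta\big),\qquad \xi\in B_\rho^q,\quad\beta\in B_\rho^m.$$
The right side is holomorphic in $(\xi,u,\beta)$ near $0$, and its derivative in $\xi$ vanishes at $0$. So there is a holomorphic solution $\xi=\Xi(u,\beta)$, and $\Xi(u,0)=0$.

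Regard $b$ as an element of $B_\rho^m[[u]]$, and put $\xi:=\Xi(u,b)\in B_\rho^q[[u]]$. This series is uniform and lies in $(u)^\kappa\hO^q$. If $b=\Gamma(x,\lambda(u))$ is tame, then $\Gamma(x,0)=0$ and $\Xi(u,\Gamma(\cdot,\lambda))$ is holomorphic in $(x,u,\lambda)$ near $0$. So in that case $\xi$ is tame.

The error $E:=F(x,u,\xi)-b$ lies in $(u)\hO^m$. Multiplying the equation for $\xi$ by $G_0$ gives $G_0TE=0$, with $T$ acting on each coefficient in $u$. Suppose $E\in(u)^j\hO^m$. By \eqref{unob}, its coefficients of degree $j$ in $u$ lie in the image of $G_0$, on which $G_0T$ is the identity. So they vanish. By induction $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{lift}}]
Let $\cN:=\Theta_x\cO^\nu$. Let $\cN^*\subset\cO^m$ consist of the $f$ with $s^kf\in\cN$ for some $k$, and choose $e$ with $s^e\cN^*\subset\cN$. Hats will denote completions. Thus $\hN$ is the set of all $Y\Theta$, where $Y=\sum Y_i(x,u)\partial/\partial x_i$ is a formal vector field.

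The module $\cO^m/\cN^*\cong s^e\cC$ has no $s$-torsion. Its quotient by $s$ is the kernel of the surjection $\cC/s^{e+1}\cC\to\cC/s^e\cC$, so it is flat over $\bC\{v\}$ by (A1). By the local criterion of flatness, $\cO^m/\cN^*$ is flat over $\bC\{u\}$. From (A1) and this fact we get, after completion,
\begin{gather}
\hN\cap\big((v)^j+(s^k)\big)\hO^m\subset(v)^j\hN+s^k\hO^m,\label{flat1}\\
\hN^*\cap(u)^j\hO^m=(u)^j\hN^*.\label{flat2}
\end{gather}
Also $\hO^m/\hN^*$ has no $s$-torsion.

We make two observations. First, suppose that $y\equiv h\bmod\fm^\kappa$ is in the given class, tame or uniform. Then we may replace $h$ and $r$ by $h\circ y^{-1}$ and $r\circ y^{-1}$. Afterwards $h\equiv x\bmod\fm^\kappa$. If $\Theta\circ y\equiv r$ modulo an ideal of $\bC[[u]]$, then afterwards $r\equiv\Theta$ modulo that ideal.

Second, suppose that $h\equiv x\bmod\fm^2$ and $y\equiv x\bmod(u)$, and put $E:=r-\Theta\circ y$. The $\bC[[u]]$-automorphism $\alpha\colon f\mapsto f\circ h\circ y^{-1}$ of $\hO$ is unipotent modulo every power of $\fm$. So $X:=\log\alpha$ is a formal vector field in $x$, and
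\begin{equation}\label{exp}
E\circ y^{-1}=(\alpha-1)\Theta=\sum_{i\ge1}\frac{X^i\Theta}{i!}.
\end{equation}
The series for the logarithm shows that $X\Theta\in I\hO^m$ whenever $E\in I\hO^m$ for an ideal $I\subset\bC[[u]]$. Submodules of $\hO^m$ are closed in the $\fm$-adic topology. So by \eqref{exp}, any $X$-stable submodule containing $X\Theta$ contains $E\circ y^{-1}$.

Fix $l:=e+\kappa$ and $k:=l+e+1$.

\smallskip
{\em Step 1: a solution modulo $s^k$.} Modulo $(u)^{k+\kappa}$ the series $r$ is convergent. Artin's theorem gives a convergent $y\equiv h\bmod\fm^\kappa$ with $\Theta\circ y\equiv r\bmod(u)^{k+\kappa}$. By the first observation we may assume that $h\equiv x\bmod\fm^\kappa$ and $r\equiv\Theta\bmod(s^k)+(v)^\kappa$.

We seek $y=x+\sum_{i<k}s^i\xi_i(x,v)$ with $\Theta\circ y-\Theta\equiv r-\Theta\bmod s^k$. The coefficients of $1,s,\dots,s^{k-1}$ form a system as in Lemma \ref{ift}, with parameters $v$. The image of its matrix $G_0$ is the reduction of $\hN$ modulo $(s^k,v)$.

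To check \eqref{unob}, suppose that $y\equiv x\bmod(v)$ and $E\equiv0\bmod(v)^j+(s^k)$. By the second observation and \eqref{flat1}, $X\Theta$ belongs to
$$\cP:=(v)^j\hN+\big((v)^{j+1}+(s^k)\big)\hO^m.$$
For any formal vector field $Y$ in $x$,
\begin{equation}\label{bracket}
X(Y\Theta)=[X,Y]\Theta+Y(X\Theta).
\end{equation}
The right side lies in $\hN+(v,s^k)\hO^m$, so $\cP$ is $X$-stable. Hence $E\circ y^{-1}\in\cP$. Since $E\circ y^{-1}\equiv E\bmod(v)^{j+1}+(s^k)$, we get $E\in\cP$, which gives \eqref{unob}.

Lemma \ref{ift} now yields $y\equiv x\bmod(v)^\kappa$ in the given class, with $\Theta\circ y\equiv r\bmod s^k$. By the first observation we may assume that $h\equiv x\bmod\fm^\kappa$ and $r\equiv\Theta\bmod s^k$.

\smallskip
{\em Step 2: an exact solution.} Let $G$ be a convergent matrix whose columns generate $\cN^*$, and write $s^eG=\Theta_xA$ with $A$ convergent. We seek $y=x+s^lA\xi$. The equation $\Theta\circ y=r$ becomes
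$$F(x,u,\xi):=s^{-l-e}\big(\Theta(x+s^lA\xi,u)-\Theta(x,u)\big)=s^{-l-e}(r-\Theta)=:b.$$
Here $F$ is convergent and $F\equiv G\xi\bmod s^{l-e}$, so $G_0=G(x,0)$. The series $b$ is divisible by $s$. It is in the given class, by Lemma \ref{divide} in the tame case.

To check \eqref{unob}, suppose $E\in s^{l+e}(u)^j\hO^m$. Then $X\Theta$ lies in this module and in $\hN$. By \eqref{flat2} and the absence of $s$-torsion, it lies in
$$\cP^*:=s^{l+e}\big((u)^j\hN^*+(u)^{j+1}\hO^m\big).$$
For $f\in\hN^*$, write $s^ef=Y\Theta$. The term $Y(X\Theta)$ in \eqref{bracket} is divisible by $s^{e+1}$, so $Xf\in\hN^*+s\hO^m$. Hence $\cP^*$ is $X$-stable. As in Step 1 we obtain $E\circ y^{-1}\in\cP^*$ and then $E\in\cP^*$, which gives \eqref{unob}.

Lemma \ref{ift} provides $\xi$ in the given class. Since $l\ge\kappa$, the map $\tilde h:=x+s^lA\xi$ has the required properties.
\end{proof}

\section{Segre maps and the basic identity}\label{sbasic}

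Let $M$ and $M'$ be as in Theorem \ref{tech}, given by $Q(z,\zeta,u)$ and $Q'(z,\zeta,u')$. Fix a Segre invariant $\Theta$ of $M$. If $c\ge2$, take the coordinates and $\Theta$ as in Definition \ref{adm}.

\subsection{Segre maps}
For $q\in\bC^\nu$ and $t^1,t^2,\ldots\in\bC^n$, define the Segre maps of $M'$ with initial point $q$ by $S^0:=q$ and
$$S^{j+1}(q,t^1,\dots,t^{j+1},u'):=\Big(t^{j+1},\,Q'\big(t^{j+1},\overline{S^j}(q,t^1,\dots,t^j,u'),u'\big)\Big).$$
By \eqref{reality}, $Q'_\tau(0)$ is invertible. So each map $(q,t)\mapsto S^j(q,t,0)$ is a submersion at $0$. Since $M'_0$ is of finite type, the criterion of Baouendi, Ebenfelt and Rothschild \cite[Chapter X]{BER} says that $t\mapsto S^j(0,t,0)$ has generic rank $\nu$ for all large $j$. Part (i) below is a standard consequence (cf.\ \cite[\S10]{BRZ}).

\begin{Lem}\label{segre}
There is an even integer $J$ such that $S:=S^J$ has the following properties.
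\begin{enumerate}
\item[(i)] There are points $t_*$ arbitrarily near $0$ with $S(0,t_*,0)=0$ and $\operatorname{rank}S_t(0,t_*,0)=\nu$.
\item[(ii)] Let $\psi(u)$ be formal with $\psi(0)=0$, and let $f\in\bC[[Z,u]]$. If $f(S(0,t,\psi(u)),u)$ is tame (resp.\ zero), then $f$ is tame (resp.\ zero).
\end{enumerate}
\end{Lem}

\begin{proof}
Take an even $i$ for which $S^i(0,\cdot,0)$ has generic rank $\nu$, and put $J:=2i$. Let $D$ be the subspace defined by $t^{i+j}=t^{i-j}$ for $1\le j\le i$, where $t^0:=0$. It is parametrized by $(t^1,\dots,t^i)$. By \eqref{reality} and induction, $S^{i+j}=S^{i-j}$ on $D$ when $q=0$. So $S(0,\cdot,0)$ vanishes on $D$. Moreover
$$S(0,t,0)=S^i\big(S^i(0,t^1,\dots,t^i,0),t^{i+1},\dots,t^{2i},0\big).$$
At a generic point of $D$ near $0$ this is a composition of submersions. This proves (i).

For (ii), take linear coordinates $t=(t',t'')$ with $D=\{t''=0\}$, and a small polydisc $U'$ in the $t'$-space. The components of $S(0,t,\psi(u))$ lie in the ideal $(t'',u)$ of $\cO(U')[[t'',u]]$. So an identity $f(S(0,t,\psi(u)),u)=F(t,\lambda(u))$, with $F$ convergent, holds in this ring. It can therefore be evaluated at $t'=t'_*\in U'$, where $t_*=(t'_*,0)$ is as in (i). Since $S_{t'}(0,t_*,0)=0$, there is a holomorphic germ $t''(Z,u')$, vanishing at $0$, with $S(0,t'_*,t''(Z,u'),u')=Z$. Then
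$$f(Z,u)=F\big(t'_*,t''(Z,\psi(u)),\lambda(u)\big),$$
which gives both assertions.
\end{proof}

\begin{Lem}\label{split}
A formal equivalence $K\colon(M',0)\to(M,0)$ between germs in adapted coordinates, admissible or not, has the form $(K^1(Z,u'),\phi(u'))$, where $\phi$ is invertible and has real coefficients.
\end{Lem}

\begin{proof}
The $u$-component $\phi(Z,u')$ of $K$ satisfies $\phi(z,Q'(z,\zeta,u'),u')=\bar\phi(\zeta,u')$. Hence $\phi(S^{j+2},u')=\phi(S^j,u')$, and so $\phi(S(0,t,u'),u')=\phi(0,u')$. By Lemma \ref{segre}(ii), $\phi$ is independent of $Z$. The first identity now says that $\phi$ is real, and it is invertible because $K$ is.
\end{proof}

\subsection{The mapping equation}
Given $K$, put $\psi:=\phi^{-1}$ and $h(Z,u):=K^1(Z,\psi(u))$. Write $h=(f,g)\in\bC^n\times\bC^d$. Then $h(0)=0$, the matrix $h_Z(0)$ is invertible, and
\begin{equation}\label{map}
g(Z,u)=Q\big(f(Z,u),\bar h(\zeta,u),u\big)\qquad\text{when } w=Q'(z,\zeta,\psi(u)).
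\end{equation}
The map $z\mapsto h(z,Q'(z,0,0),0)$ is an immersion, and by \eqref{map} its second component is a function of the first. Therefore
\begin{equation}\label{invert}
z\mapsto f(z,Q'(z,0,0),0)\quad\text{is invertible at }0.
\end{equation}
We shall study the series
$$r(Z,u):=\Theta(h(Z,u),u),$$
which plays the role of the reflection ideal of \cite{BMR}.

\begin{Lem}\label{replace}
If $\tilde h(0)=0$ and $\Theta(\tilde h,u)=r$, then $\tilde h$ also satisfies \eqref{map}.
\end{Lem}

\begin{proof}
Let $w=Q'(z,\zeta,\psi(u))$. By \eqref{reality}, equation \eqref{map} is equivalent to $\bar g(\zeta,u)=\bar Q(\bar f(\zeta,u),h(Z,u),u)$. By \eqref{ideal} we may replace $h(Z,u)$ here by $\tilde h(Z,u)$. Using \eqref{reality} again gives $\tilde g=Q(\tilde f,\bar h(\zeta,u),u)$. By the conjugate of \eqref{ideal}, we may now replace $\bar h$ by the conjugate of $\tilde h$.
\end{proof}

\subsection{The basic identity}
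Let $Y(t,u)$ be a tame $\bC^\nu$-valued series and $z_0\in\bC^n$. Put
$$Y^+(t,z,u):=\big(z_0+z,\ Q'(z_0+z,\bar Y(t,u),\psi(u))\big).$$
We consider two situations.
\begin{enumerate}
\item[(I)] The parameter $u$ has at most one component, $Y(0)=0$ and $z_0=0$.
\item[(II)] The map $h$ is uniform and (A2) holds. The points $Y(0)$ and $z_0$ are sufficiently near $0$, and $\delta(Y^+(0))\ne0$, where $\delta(Z):=\prod_j\delta_j(h(Z,0),0)$.
\end{enumerate}
In (II), $\delta$ is holomorphic and not identically zero. Series with small constant terms are substituted in uniform series by expanding the latter at these terms. Identity \eqref{map} remains valid under such substitutions, because its coefficients in $u$ are holomorphic on a fixed neighborhood of $0$.

Call $Y$ {\em good} if, for every $k\ge2$, there is a tame $y(t,\sigma,u)$, $\sigma\in\bC^\nu$, such that
\begin{equation}\label{good}
y\equiv h(Y+\sigma,u)\bmod\fm^2,\qquad\Theta(y,u)\equiv r(Y+\sigma,u)\bmod(\sigma)^k.
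\end{equation}
A constant $Y$ is good: take for $y$ a Taylor polynomial in $\sigma$ of $h(Y+\sigma,u)$. If $Y$ is good, setting $\sigma=0$ shows that $r(Y,u)$ is tame.

\begin{Pro}\label{step}
In either situation, if $Y$ is good, then $Y^+$ is good.
\end{Pro}

\begin{proof}
Fix $k\ge2$, and let $y$ satisfy \eqref{good} with $k+L$ in place of $k$. Write $Y=(Y_1,Y_2)$. For new variables $\sigma\in\bC^\nu$ and $\eta\in\bC^n$, put
$$\sigma^*:=\big(\eta,\ \bar Q'(\bar Y_1+\eta,Y^++\sigma,\psi(u))-\bar Y_2\big).$$
This series is tame. By \eqref{reality}, its components lie in the ideal $(\sigma,\eta)$, and the pair $(Z,\zeta)=(Y^++\sigma,\bar Y+\sigma^*)$ may be substituted in \eqref{map}. Put
$$\hat y=(\hat f,\hat g):=h(Y^++\sigma,u),\qquad(a,b):=\bar y(t,\sigma^*,u).$$
Then $a$ and $b$ are tame, and $\hat y$ does not depend on $\eta$.

The constant terms of these series, and the matrix $a_\eta(0)$, depend only on $Y(0)$ and $z_0$, and in (II) they do so continuously. By \eqref{invert}, $a_\eta(0)$ is invertible when $Y(0)$ and $z_0$ vanish. So in (II) the neighborhood can be fixed, independently of $Y$ and $k$, so that $a_\eta(0)$ is invertible and \eqref{reality}, \eqref{ideal} and (A2) apply at these constant terms.

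From \eqref{map} and the conjugates of \eqref{good} and \eqref{ideal}, we get $\hat g\equiv Q(\hat f,a,b,u)$ modulo $(\sigma,\eta)^{k+L}$. By \eqref{reality},
$$\bar Q(a,\hat y,u)\equiv b\mod(\sigma,\eta)^{k+L}.$$
There are vector fields $D_1,\dots,D_n$ in the variables $\eta$, with tame coefficients, such that $D_ia_j$ is the Kronecker symbol. Apply them at most $L$ times and set $\eta=0$. With $a^0:=a|_{\eta=0}$ we obtain the basic identity
\begin{equation}\label{basic}
\Phi(a^0,\hat y,u)\equiv\big(D^\beta b|_{\eta=0}\big)_{|\beta|\le L}\mod(\sigma)^k.
\end{equation}
Its right side is tame.

We claim that there is a tame $y^+\equiv\hat y\bmod\fm^2$ with
$$\Phi(a^0,y^+,u)\equiv\Phi(a^0,\hat y,u)\bmod(\sigma)^k.$$
In situation (I), write \eqref{basic} as an equation by introducing unknown coefficients for the monomials of degree $k$ in $\sigma$. Subtract their constant terms from these unknowns and apply Proposition \ref{DL}. In situation (II), the ideals of minors of $\Phi_Z$ are those of $\Theta_Z$. Since $\delta(Y^+(0))\ne0$, at the point $(a^0(0),\hat y(0),0)$ they are $(s^{e_j})$ or zero. So Lemma \ref{neron} applies. This proves the claim.

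By \eqref{ideal}, $\Theta(y^+,u)\equiv\Theta(\hat y,u)\bmod(\sigma)^k$. Thus $Y^+$ is good.
\end{proof}

\section{Iteration of the basic identity}\label{siter}

We keep the notation of \S\ref{sbasic}.

\begin{Thm}\label{rtame}
Under the assumptions of Theorem {\rm\ref{tech}}, the series $r$ is tame.
\end{Thm}

\begin{proof}
{\em Step 1: one parameter.} Suppose that $u$ has at most one component. By Proposition \ref{step} and induction, each $S^j(0,t,\psi(u))$ is good. Hence $r(S(0,t,\psi(u)),u)$ is tame, and so is $r$, by Lemma \ref{segre}(ii). This settles the case $c\le1$. The argument uses that $\psi$ is real and that $\psi(0)=0$. It does not use that $\psi$ is invertible, or that $u$ and $u'$ have the same number of components.

\smallskip
{\em Step 2: $r$ is uniform.} Let $c\ge2$ and $\omega\in\bR^c$. Substitute $u=\epsilon\omega$ in $Q$, $\Theta$, $\psi$ and $h$, where $\epsilon$ is a single variable. This preserves \eqref{reality}, \eqref{ideal} and \eqref{map}. So $r(Z,\epsilon\omega)$ is tame, by Step 1. Write $r=\sum r_\gamma(Z)u^\gamma$, and let $A_i$ be the set of $\omega\in\bR^c$ for which all the series
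\begin{equation}\label{homog}
\sum_{|\gamma|=j}r_\gamma(Z)\,\omega^\gamma,\qquad j=0,1,2,\dots,
\end{equation}
converge on the polydisc of radius $1/i$. Tame series are uniform, so $\bigcup_iA_i=\bR^c$.

By Baire's theorem, some $A_i$ is not contained in the zero set of any nonzero polynomial. For each $j$, the vectors $(\omega^\gamma)_{|\gamma|=j}$ with $\omega\in A_i$ then span the whole space. So every $r_\gamma$ is a finite linear combination of series \eqref{homog} with $\omega\in A_i$. Hence all $r_\gamma$ converge on the polydisc of radius $1/i$.

\smallskip
{\em Step 3: generic Segre chains.} By Theorem \ref{lift} and Lemma \ref{replace}, we may replace $h$ by a uniform map without changing $r$. Situation (II) is now available. On a small polydisc $U_1\times U_2$ about $0$ in the $(q,t)$-space, put
$$\Delta_0(q,t):=\prod_{j=1}^J\delta\big(S^j(q,t^1,\dots,t^j,0)\big),\qquad\Delta:=\Delta_0\bar\Delta_0.$$
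The maps $S^j(\cdot,\cdot,0)$ are submersions, so $\Delta\not\equiv0$. The set where $\Delta\ne0$ is invariant under conjugation.

For $(q,t_0)$ in this set, put $Y^j_{q,t_0}(t,u):=S^j(q,t_0+t,\psi(u))$. Then
$$Y^{j+1}_{q,t_0}=\big(Y^j_{\bar q,\bar t_0}\big)^+,\qquad\text{with } z_0=t_0^{j+1}.$$
By Proposition \ref{step} and induction on $j\le J$, all these series are good. Consequently
$$r\big(S(q,t,\psi(u)),u\big)\in\cO(U_2)[[u]]^m$$
is tame at each $t_0$ with $\Delta(q,t_0)\ne0$. If $\Delta(q,\cdot)\not\equiv0$, Lemma \ref{remove} shows that it is tame at every point of $U_2$. Such $q$ are dense in $U_1$.

Choose $t_*\in U_2$ as in Lemma \ref{segre}(i), and choose such a $q$ close to $0$. By the implicit function theorem, there is $t_0\in U_2$ near $t_*$ with $S(q,t_0,0)=0$ and $\operatorname{rank}S_t(q,t_0,0)=\nu$. So there is a holomorphic germ $t(Z,u')$ with $t(0)=t_0$ and $S(q,t(Z,u'),u')=Z$. Substituting $t=t(Z,\psi(u))$ shows that $r$ is tame.
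\end{proof}

\section{End of proof of Theorem \ref{tech}}\label{send}

Since equivalences can be inverted, it suffices to approximate a formal equivalence $K\colon(M',0)\to(M,0)$. Define $\psi$, $h$ and $r$ as in \S\ref{sbasic}. By Theorem \ref{rtame}, $r$ is tame. Apply Proposition \ref{DL} if $c\le1$, and Theorem \ref{lift} if $c\ge2$. We get a tame $\tilde h\equiv h\bmod\fm^\kappa$ with $\Theta(\tilde h,u)=r$. By Lemma \ref{replace}, $\tilde h$ satisfies \eqref{map}.

Write $\tilde h=\Gamma(Z,\lambda(u))$ with $\Gamma=(\Gamma_1,\Gamma_2)$ convergent. By separating real and imaginary parts, we may assume that $\lambda(u)$ has real coefficients. Expand the convergent series
$$\Gamma_2\big(z,Q'(z,\zeta,u'),\lambda\big)-Q\Big(\Gamma_1\big(z,Q'(z,\zeta,u'),\lambda\big),\bar\Gamma(\zeta,\lambda),u\Big)$$
in powers of $(z,\zeta)$. The real and imaginary parts of the coefficients form a system of equations in $\bR\{u,\lambda,u'\}$. By \eqref{map}, $(\lambda(u),\psi(u))$ is a real formal solution. Artin's theorem gives a real convergent solution $(\lambda^*(u),\psi^*(u))$ congruent to it modulo $(u)^\kappa$.

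As $\kappa\ge2$, the map $\psi^*$ has an inverse $\phi^*$. The holomorphic map
$$(Z,u')\mapsto\big(\Gamma(Z,\lambda^*(\phi^*(u'))),\ \phi^*(u')\big)$$
sends $M'$ into $M$ and agrees with $K$ modulo $\fm^\kappa$. In particular it is invertible. This proves Theorem \ref{tech}, and with it Theorem \ref{main}. \qed

\section{Exceptional orbits in codimension two}\label{sex}

We now prove Theorem \ref{example}. The source of divergence is the one in Gabrielov's example \cite{Ga}: divergent series can have a convergent combination after the substitution $u_2=zu_1$. We obtain such series from Hermite's Pad\'e approximations to $e^z$.

Integration by parts gives
$$R_k(z):=z^{2k+1}\int_0^1t^k(1-t)^ke^{tz}\,dt=p_k(z)+q_k(z)e^z,$$
where $p_k$ and $q_k$ are real polynomials of degree at most $k$, and $|p_k(0)|=(2k)!$. Put $\varepsilon:=u_2-zu_1$ and
$$b:=\sum_{k\ge2}\frac{u_1^k}{k!}R_k(z),\qquad g_1:=\sum_{k\ge2}\frac{u_1^k}{k!}\,p_k\Big(\frac{u_2}{u_1}\Big),\qquad g_2:=\sum_{k\ge2}\frac{u_1^k}{k!}\,q_k\Big(\frac{u_2}{u_1}\Big).$$
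Since $|R_k(z)|\le|z|^{2k+1}e^{|z|}$, the function $b(z,u_1)$ is entire. The series $g_1$ and $g_2$ lie in $\bR[[u_1,u_2]]$. The coefficient of $u_1^k$ in $g_1$ is $\pm(2k)!/k!$, so $g_1$ diverges. Dividing term by term, we find
\begin{equation}\label{gab}
b-g_1-g_2e^z=\varepsilon A,\qquad A\in\cO(\bC)[[u_1,u_2]],\quad A(z,0)=0.
\end{equation}

In this section $Z=(z,\xi,w)$. Put
$$\Lambda(Z,u):=(e^z,\varepsilon\xi,w),\qquad\Lambda'(Z,u):=(e^z,\varepsilon\xi+b,w).$$
Both maps have Jacobian $e^z\varepsilon$ with respect to $Z$. Let $\mathcal H\subset\bC^3$ be the Levi nondegenerate hyperquadric $\im y_3=|y_1|^2+\im(y_2\bar y_1)$. The manifold of Theorem \ref{example} is $M=\{u\in\bR^c,\ \Lambda\in\mathcal H\}$, and we define $M':=\{u\in\bR^c,\ \Lambda'\in\mathcal H\}$.

Fix $p\in M$ with $u_1=u_2=0$. Then $p\in M'$ as well. After translating $u_3,\dots,u_c$, we may assume that $u=0$ at $p$. Let $D$ be the germ at $p$ of the smooth complex hypersurface $\{\varepsilon=0\}$.

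\begin{Lem}\label{indep}
Let $a_0,\dots,a_3\in\bC\{u\}$. If the function
\begin{equation}\label{ell}
a_0+a_1e^z+a_2(\varepsilon\xi+b)+a_3w
\end{equation}
vanishes on $D$, then all $a_j$ are zero.
\end{Lem}

\begin{proof}
By \eqref{gab}, the series $(a_0+a_2g_1)+(a_1+a_2g_2)e^z+a_3w$ vanishes after the substitution $u_2=zu_1$. The coefficient of each monomial in $(u_1,u_3,\dots,u_c)$ is then a linear relation among $1$, $e^z$, $w$ over $\bC[z]$, and so is trivial. The substitution is injective on $\bC[[u]]$. Hence
$$a_0+a_2g_1=a_1+a_2g_2=a_3=0.$$
A formal power series which is a quotient of convergent ones is convergent. Since $g_1$ diverges, $a_2=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{example}}]
Each fiber of $M$ or $M'$ is a hypersurface $\im w=\varphi(z,\xi,\bar z,\bar\xi)$. If $u_1=u_2=0$, then $\varphi=|e^z|^2$. Otherwise the fiber is Levi nondegenerate on the dense set where $\varepsilon\ne0$. In both cases $\varphi$ is not pluriharmonic on any open set. So the fiber contains no complex hypersurface, and is of finite type everywhere. Thus $M$ and $M'$ are generic, their orbits are the fibers, and translation to any of their points gives adapted coordinates. By Theorem \ref{main}(ii), $M$ has the approximation property wherever $(u_1,u_2)\ne0$.

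Now let $p$ be as above. Since $g_1$ and $g_2$ are real, \eqref{gab} shows that
$$(z,\xi,w,u)\mapsto\big(z,\ \xi+A,\ w+g_1e^z,\ u\big)$$
is a formal equivalence from $(M',p)$ to $(M,p)$.

Suppose that there is a biholomorphic equivalence $H\colon(M',p)\to(M,p)$. By Lemma \ref{split}, its $u$-component depends only on $u$. Put $\Lambda^*:=\Lambda\circ H$. The Jacobian of $\Lambda^*$ in $Z$ is $\varepsilon\circ H$ times a unit. For a dense set of small real $u$, both $\Lambda'(\cdot,u)$ and $\Lambda^*(\cdot,u)$ are therefore locally biholomorphic at some point of $M'_u$ near $p$. There they differ by a local automorphism of $\mathcal H$, and every such automorphism is projective \cite{CM}.

So for these $u$, and for $i=1,2,3$, the eight functions of $Z$
$$1,\ \Lambda'_1,\ \Lambda'_2,\ \Lambda'_3,\ \Lambda^*_i,\ \Lambda^*_i\Lambda'_1,\ \Lambda^*_i\Lambda'_2,\ \Lambda^*_i\Lambda'_3$$
are linearly dependent. All $8\times8$ minors of the matrix of their Taylor coefficients in $Z$ then vanish identically in $u$. Hence the eight functions are linearly dependent over $\bC\{u\}$. This gives identities
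$$\ell_i\Lambda_i^*=\ell_i',\qquad i=1,2,3,$$
where $\ell_i$ and $\ell'_i$ have the form \eqref{ell}, and for each $i$ not all of their coefficients are zero. If $\ell_i$ vanished on $D$, so would $\ell_i'$, contradicting Lemma \ref{indep}. So $\ell_i|_D\not\equiv0$.

The $\xi$-derivative of any function \eqref{ell} vanishes on $D$. Differentiating the identities, we find that $\partial\Lambda^*/\partial\xi$ vanishes on $D$. Then so does the Jacobian of $\Lambda^*$, and hence so do $\varepsilon\circ H$ and $\Lambda_2^*=(\varepsilon\xi)\circ H$. It follows that $\ell'_2$ vanishes on $D$. By Lemma \ref{indep}, $\ell_2'=0$, and so $(\varepsilon\xi)\circ H\equiv0$. This is impossible, since $H$ is invertible.

Thus $(M,p)$ and $(M',p)$ are not biholomorphically equivalent. In particular, the approximation property fails at $p$.
\end{proof}

\end{document}
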